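\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dPI}{$\textup{dP}_{\textup{I}}$}
\newcommand{\PII}{$\textup{P}_{\textup{II}}$}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\re}{Re}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Positive solutions and negative terms for an\\ alternative discrete Painlev\'e I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how often an arbitrary real solution of the alternative discrete Painlev\'e I equation fails to be positive. Either its negative terms have density exactly $\frac13$, or they are finite in number and count the poles of a second Painlev\'e transcendent on a half-line. This characterizes the solution generated by the Airy function $\Ai(t)$ without any restriction on the real parameter $t$. The unique positive solution, which Clarkson, Loureiro and Van Assche obtained for $t\ge0$, exists precisely when $t$ exceeds the largest zero of $\Ai'$. We also classify the positive solutions with a general boundary value and a shifted index.
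\end{abstract}

\section{Introduction}
The subject of this paper is the system
\begin{subequations}\label{sys}
\begin{align}
a_n+a_{n+1}&=b_n^2-t, && n\ge0,\label{sysa}\\
a_n(b_n+b_{n-1})&=z_n, && n\ge1,\label{sysb}
\end{align}
\end{subequations}
with $z_n=n+\nu$, called the \textit{alternative discrete Painlev\'e I equation} (alt-\dPI) \cite{FGR}. The parameters $t$ and $\nu$ are real, and $\nu$ is not a negative integer, so that $z_n\neq0$ for $n\ge1$. A \textit{solution} is a pair of real sequences defined for all $n\ge0$. It is determined by any one pair $(a_n,b_n)$. For $\nu=0$ and $a_0=0$ the system governs orthogonal polynomials with an exponential cubic weight. To each solution we attach the meromorphic function $y(x)$ defined by
\begin{equation}\label{P2}
y''=2y^3-2xy-2\nu-1,\qquad y(t)=b_0,\qquad y'(t)=a_1-a_0 .
\end{equation}
Up to scaling, this is the second Painlev\'e equation (\PII).

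Clarkson, Loureiro and Van Assche \cite{CLVA} proved that for $\nu=0$, $a_0=0$ and $t\ge0$ exactly one solution has $a_{n+1}>0$ and $b_n>0$ for all $n\ge0$, and that it starts from
\begin{equation}\label{airy}
b_0=-\Ai'(t)/\Ai(t).
\end{equation}
Our first theorem gives the exact range of $t$ in their result, and shows that a far weaker condition than positivity already forces \eqref{airy}. Let $\iota=-2.33810\ldots$ and $\iota'=-1.01879\ldots$ be the largest zeros of $\Ai$ and $\Ai'$.

\begin{theorem}\label{thmAiry}
Let $\nu=0$ and $t\in\R$, and consider the solutions of \eqref{sys} with $a_0=0$.
\begin{enumerate}
\item[\rm(i)] If \eqref{airy} holds, then the number of negative $a_n$ equals the number of zeros of $\Ai$ in $(t,\infty)$, and they all have even index. For every other solution the set $\{n:a_n<0\}$ has density $\frac13$.
\item[\rm(ii)] A solution with $a_n>0$ for all $n\ge1$ exists if and only if $t>\iota$. One which also has $b_n>0$ for all $n\ge0$ exists if and only if $t>\iota'$. In both cases it is unique and satisfies \eqref{airy}.
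\end{enumerate}
\end{theorem}

This comes from a dichotomy for all real solutions, which is our main result. Put
\[
\N=\{n\ge1: b_n+b_{n-1}<0\}.
\]
When $z_n>0$, the condition $n\in\N$ just means that $a_n<0$.

\begin{theorem}\label{thmmain}
Take any solution of \eqref{sys}, and let $y$ be given by \eqref{P2}.
\begin{enumerate}
\item[\rm(i)] If $y(x)\sim\sqrt x$ as $x\to+\infty$, then $\N$ is finite and has as many elements as $y$ has poles in $(t,\infty)$. The odd elements of $\N$ count the poles with residue $+1$, and the even elements count those with residue $-1$.
\item[\rm(ii)] In all other cases $\displaystyle\lim_{n\to\infty}\tfrac1n\,\#\big(\N\cap[1,n]\big)=\tfrac13$.
\end{enumerate}
\end{theorem}

The positive solutions can then be described for any boundary value $a_0$.

\begin{theorem}\label{thmpos}
Let $\nu>-1$ and $t\in\R$.
\begin{enumerate}
\item[\rm(i)] For each $b_0\in\R$, exactly one choice of $a_0$ gives a solution with $a_n>0$ for all $n\ge1$.
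\item[\rm(ii)] If $\nu\ge0$, $c\ge0$ and $\nu+c>0$, then exactly one solution has $a_0=c$ and $a_n>0$ for all $n\ge1$.
\item[\rm(iii)] For each $c\in\R$, at most one solution has $a_0=c$ and $b_n>0$ for all $n\ge0$. The values of $c$ for which it exists form a nonempty open interval. There is a number $t_\nu<-(\nu+1)(\nu+2)^{-1/3}$ such that this interval contains $0$ if and only if $t>t_\nu$.
\end{enumerate}
\end{theorem}

Results of this type go back to Lew and Quarles \cite{LQ}, who treated the standard \dPI; see \cite{ANSV,CDHM} for later developments. Two facts about the particular solution \eqref{airy} have been established since \cite{CLVA}. First, it has $a_n>0$ for $t>\iota$ and $n\geq1$. This follows from an identity of Huybrechs, Kuijlaars and Lejon \cite[Eq.~(4.17)]{HKL}, as noted by Barhoumi, Bleher, Dea\~no and Yattselev \cite[\S5]{BBDY1}. Second, the asymptotics in \cite[\S4]{BBDY1} show that it is positive for large $n$ at any fixed real $t$. These facts do not address uniqueness. The phase diagram of the other Airy solutions is described in \cite{BBDY2}. For \dPI\ and the fourth Painlev\'e equation, Adler and Suleimanov \cite{AS} have recently linked regular behaviour in $n$ with regular behaviour in $t$ by formal series and numerical computation. To our knowledge Theorems \ref{thmmain} and \ref{thmpos} are new, and so is Theorem \ref{thmAiry}, apart from the special cases just recalled. The proofs below do not assume those cases.

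In \S\ref{sec2} we study solutions that are eventually positive. In \S\ref{sec3} we identify them with solutions of \PII\ and prove Theorem \ref{thmmain}(i). The density is computed in \S\ref{sec4}. Theorems \ref{thmpos} and \ref{thmAiry} are deduced in \S\ref{sec5} and \S\ref{sec6}.

\section{Behaviour of eventually positive solutions}\label{sec2}
Shifting $n$ only changes $\nu$, so our results also apply to solutions that start at a later index. From \eqref{sys} we have
\begin{equation}\label{diff}
a_{n+1}-a_{n-1}=b_n^2-b_{n-1}^2=z_n(b_n-b_{n-1})/a_n .
\end{equation}
Hence the two expressions in
\begin{equation}\label{sig}
\sigma_n:=a_na_{n+1}-z_nb_n=a_{n-1}a_n-z_nb_{n-1}
\end{equation}
agree for $n\ge1$; the first also defines $\sigma_0$. This quantity is the Hamiltonian of \PII\ \cite{Okamoto}. It satisfies
\begin{equation}\label{sigid}
\sigma_n-\sigma_{n+1}=b_n,\qquad \sigma_{n-1}-\sigma_{n+1}=\frac{z_n}{a_n},\qquad
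z_{n+1}\sigma_n-z_n\sigma_{n+1}=a_na_{n+1}.
\end{equation}
In particular, when $z_n$, $a_n$ and $a_{n+1}$ are positive,
\begin{equation}\label{prop}
\sigma_n<0\quad\Longrightarrow\quad b_n>0\ \text{ and }\ \sigma_{n+1}<0 .
\end{equation}
If $z_n$, $b_{n-1}$, $b_n$ and $b_{n+1}$ are positive, then $a_n<b_n^2+|t|<z_n^2/a_n^2+|t|$, and therefore
\begin{equation}\label{abound}
0<a_n<z_n^{2/3}+|t| .
\end{equation}

\begin{lemma}\label{lemev}
If $a_n>0$ for all large $n$, then $b_n>0$ for all large $n$. Moreover $b_n\sim n^{1/3}$, $a_n\sim\frac12n^{2/3}$ and $\sigma_n\sim-\frac34n^{4/3}$.
\end{lemma}
\begin{proof}
For large $n$ we have $\sigma_{n+1}<\sigma_{n-1}$, so $\sigma_n\le C$ for some constant $C$. Suppose that $b_n\le0$ with $n$ large. Then
\[
0<\sigma_{n+1}=a_na_{n+1}+z_{n+1}|b_n|\le C,
\]
so $|b_n|\le1$ and $a_n<1+|t|$. This gives $\sigma_{n+1}\le C-z_n/(1+|t|)<0$, a contradiction.

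For the asymptotics we follow \cite[Cor.~1.3]{CLVA}. By \eqref{abound} and \eqref{sysa}, $b_n=O(n^{1/3})$. Then \eqref{sysb} and \eqref{sysa} bound $a_n/n^{2/3}$ and $b_n/n^{1/3}$ away from zero. Let $l_1\le l_2$ be the lower and upper limits of $b_n/n^{1/3}$. Eliminating $a_n$ and $a_{n+1}$ from \eqref{sysa} and passing to subsequences gives $l_1^2\ge2/(l_1+l_2)\ge l_2^2$. Thus $l_1=l_2=1$, and the other two relations follow.
\end{proof}

\begin{lemma}\label{lemsep}
Let $(a_n^*,b_n^*)$ be a solution with $a_n^*>0$ for all large $n$. There are $\theta\in(0,1)$ and $n_0$ with the following property. Let $p\ge n_0$, let $(a_n,b_n)_{n\ge p}$ be a solution with the same $t$ and $\nu$, and put $e_n=b_n-b_n^*$.
\begin{enumerate}
\item[\rm(i)] If $b_n>0$ for $p\le n\le q+1$, then
\[
|e_n|\le\max\big(\theta^{n-p}|e_p|,\ \theta^{q-n}|e_q|\big),\qquad p\le n\le q .
\]
\item[\rm(ii)] If $b_n>0$ for all $n\ge p$ and $a_p=a_p^*$, then the two solutions coincide.
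\end{enumerate}
\end{lemma}
\begin{proof}
With $c_n=a_na_n^*/z_n$, equation \eqref{sysb} gives
\begin{equation}\label{adiff}
a_n-a_n^*=-c_n(e_n+e_{n-1}).
\end{equation}
Subtracting the two copies of \eqref{sysa}, we find
\[
(b_n+b_n^*+c_n+c_{n+1})\,e_n=-c_ne_{n-1}-c_{n+1}e_{n+1},\qquad p<n<q.
\]
Here $c_n$ and $c_{n+1}$ are positive, and $c_n+c_{n+1}\le Cb_n^*$ by \eqref{abound} and Lemma \ref{lemev}. Hence $|e_n|\le\theta\max(|e_{n-1}|,|e_{n+1}|)$ with $\theta=C/(1+C)$. The right-hand side $f_n$ of the claimed bound satisfies the reverse inequality. So $|e_n|-f_n$ has no positive interior maximum, which proves (i).

In case (ii) we have $e_q=O(q^{1/3})$, and letting $q\to\infty$ gives $|e_{p+1}|\le\theta|e_p|$. On the other hand \eqref{sysa} gives $(b_p+b_p^*+c_{p+1})e_p=-c_{p+1}e_{p+1}$, so $|e_p|\le|e_{p+1}|$. Hence $e_p=0$.
\end{proof}

\begin{lemma}\label{lemtwo}
Let $\nu>-1$ and $a_n>0$ for all $n\ge1$. Then $b_n>\min(0,b_{n-2})$ for all $n\ge2$. If in addition $a_0=b_0=0$, then $t<-(\nu+1)(\nu+2)^{-1/3}$.
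\end{lemma}
\begin{proof}
Suppose that $b_n\le\min(0,b_{n-2})$. Then $b_{n\pm1}>|b_n|$, so \eqref{diff} gives $a_{n+1}<a_{n-1}$ and $a_{n+2}>a_n$. Since $z_n/a_n-z_{n-1}/a_{n-1}=b_n-b_{n-2}\le0$,
\[
\frac{a_{n+2}}{a_{n+1}}>\frac{a_n}{a_{n-1}}\ge\frac{z_n}{z_{n-1}}>\frac{z_{n+2}}{z_{n+1}},
\]
which means that $b_{n+2}<b_n\le0$. The argument can be repeated indefinitely, contrary to Lemma \ref{lemev}.

If $a_0=b_0=0$, then $a_1=-t>0$, $b_1=z_1/|t|$ and $a_2=z_1^2/t^2$. The inequality $b_2>0$ becomes $|t|^3>z_1^3/z_2$.
\end{proof}

\section{Poles of the second Painlev\'e transcendent}\label{sec3}
Consider the Hamiltonian system
\begin{equation}\label{ham}
u'=z-2uy,\qquad y'=y^2-2u-x .
\end{equation}
Eliminating either unknown gives
\begin{equation}\label{second}
y''=2y^3-2xy-2z-1,\qquad 2uu''=(u')^2-z^2+8u^3+4xu^2 .
\end{equation}
All solutions are meromorphic, by the Painlev\'e property of \PII.

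Start from a real solution $(u_0,y_0)$ with $z=\nu$, and apply the classical B\"acklund transformation
\[
u_{n+1}=y_n^2-x-u_n,\qquad y_{n+1}=z_{n+1}/u_{n+1}-y_n .
\]
Differentiation shows that $u_{n+1}'=2u_{n+1}y_n-z_{n+1}$, so that $u_{n+1}\not\equiv0$, and that $(u_n,y_n)$ solves \eqref{ham} with $z=z_n$. In particular
\begin{equation}\label{yu}
y_{n-1}=\frac{z_n+u_n'}{2u_n},\qquad y_n=\frac{z_n-u_n'}{2u_n},\qquad n\ge1 .
\end{equation}
If no $y_n$ has a pole at $t$, then the values $(u_n(t),y_n(t))$ solve \eqref{sys}. Every solution of \eqref{sys} arises in this way from the data $u_0(t)=a_0$, $y_0(t)=b_0$, and then $y_0$ is the function $y$ of \eqref{P2}.

\begin{lemma}\label{lemchain}
If $y_N\sim\sqrt x$ as $x\to+\infty$ for one $N\ge0$, then $y_n\sim\sqrt x$ for all $n\ge0$, and $u_n\sim z_n/(2\sqrt x)$ for all $n\ge1$. If moreover $y_N$ has no pole in $[t,\infty)$, then for every $n>N$ the function $y_n$ has no pole and $u_n/z_n>0$ on $[t,\infty)$.
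\end{lemma}
\begin{proof}
Suppose that $y_n\sim\sqrt x$, and put $E=\exp(-2\int y_n\dd x)$ on a half-line free of poles of $y_n$. Then $(u_n/E)'=z_n/E$, and l'H\^opital's rule gives $\sqrt x\,u_n\to z_n/2$. Hence $u_{n+1}=O(x)$. Integrating $(u_{n+1}E)'=-z_{n+1}E$, we obtain
\begin{equation}\label{int}
u_{n+1}(x)=\frac{z_{n+1}}{E(x)}\int_x^\infty E(\xi)\dd\xi\sim\frac{z_{n+1}}{2\sqrt x}.
\end{equation}
(In the Airy case this is the identity of \cite{HKL}.) Since $y_k+y_{k-1}=z_k/u_k$, it follows that $y_{n+1}\sim\sqrt x$, and that $y_{n-1}\sim\sqrt x$ if $n\ge1$. Formula \eqref{int} also shows that $u_{n+1}/z_{n+1}>0$ on the whole half-line, so $y_{n+1}$ has no pole there. Induction completes the proof.
\end{proof}

We next follow real poles through the B\"acklund transformation, a technique which Dai and Hu \cite{DH} applied to particular solutions of \PII.

\begin{lemma}\label{lemcount}
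Take a solution of \eqref{sys} for which $y_0\sim\sqrt x$. Every pole of $y_n$ is simple with residue $\pm1$. If $N_n^\pm$ are the numbers of these poles in $(t,\infty)$, then for $n\ge1$
\[
N_{n-1}^-=N_n^+,\qquad N_{n-1}^+-N_{n+1}^+=\begin{cases}1,&n\in\N,\\0,&n\notin\N.\end{cases}
\]
\end{lemma}
\begin{proof}
The numbers are finite by Lemma \ref{lemchain}. By \eqref{second}, $u_n'=\pm z_n$ at a zero of $u_n$, and $u_n\sim(x-x_0)^{-2}$ at a pole $x_0$. So \eqref{yu} gives the following complete list of poles of $y_{n-1}$ and $y_n$.
\begin{itemize}
\item At a pole of $u_n$, the residue of $y_{n-1}$ is $-1$ and that of $y_n$ is $+1$.
\item At a zero with $u_n'=z_n$, the residue of $y_{n-1}$ is $+1$ and $y_n$ is regular.
\item At a zero with $u_n'=-z_n$, the residue of $y_n$ is $-1$ and $y_{n-1}$ is regular.
\end{itemize}
Thus $N_{n-1}^-=N_n^+$. On $(t,\infty)$ the function $u_n/z_n$ changes sign upwards $N_{n-1}^+$ times and downwards $N_n^-=N_{n+1}^+$ times. It is positive for large $x$, and it is negative at $t$ exactly when $n\in\N$.
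\end{proof}

Pole-free solutions will be found by shooting, in the spirit of \cite{HM}.

\begin{lemma}\label{lemshoot}
Let $z\ge0$, $c\ge0$, $z+c>0$ and $t\in\R$. There is exactly one value $y(t)=F_z(t,c)$ for which the solution of \eqref{ham} with $u(t)=c$ has no pole in $[t,\infty)$. This solution satisfies $y\sim\sqrt x$. The function $F_z$ is continuous, and strictly increasing in each of $t$ and $c$.
\end{lemma}
\begin{proof}
We follow each solution from $t$ up to its first pole. For $x>t$ we have $u>0$, and $v=\sqrt u$ satisfies
\begin{equation}\label{veq}
v''=v\big(x+2u-z^2/(4u^2)\big).
\end{equation}
Fix $t_0<t$. For large constants $K>c$ and $M>\sqrt{|t|}$, consider the open sets
\[
\Omega_-=\{u>K,\ u'>0\},\qquad \Omega_+=\{y>M+x-t_0,\ y'>1\}
\]
in the half-space $x>t_0$ of points $(x,u,y)$. They are disjoint when $2KM>z$. If $K$ and $M$ are large enough, then $v''\ge v^3$ in $\Omega_-$ and $y''\ge y^3$ in $\Omega_+$. A solution that enters either set therefore stays in it and reaches a pole. Let $U_\pm$ be the set of values $y(t)$ whose solution meets $\Omega_\pm$. These sets are open and disjoint, and $U_+$ contains all large numbers.

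\emph{The set $U_-$ contains all large negative numbers.} If $y(t)\notin U_-$, then $u\le K$ and $y'\ge-2K-x$, so $y$ cannot tend to $-\infty$ at a finite point. Suppose also that $y(t)=-1/\epsilon$ with $0<\epsilon<1/(2M)$. We have $(-1/y)'\le2$ as long as $y\le-M$. Hence $-y\ge1/(\epsilon+2(x-t))$ on $[t,t+h]$, where $h=1/(4M)$. The first equation in \eqref{ham} then gives
\[
u(t+h)\ge 2h\big(c/\epsilon+\tfrac12z\log(1+2h/\epsilon)\big),
\]
which exceeds $K$ for small $\epsilon$. This is a contradiction.

\emph{Existence and asymptotics.} Since $\R$ is connected, some value lies outside $U_+\cup U_-$. For any such value $u\le K$, the function $y-x$ is bounded above, and $y'\ge-2K-x$, so there is no pole. The ratio $r=y/\sqrt x$ satisfies
\[
r'=\sqrt x\,(r^2-1)-r/(2x)-2u/\sqrt x .
\]
Given $\epsilon\in(0,1)$, there is $k>0$ such that, for large $x$, we have $r'\ge kr^2$ where $|r|\ge1+\epsilon$ and $r'\le-k$ where $|r|\le1-\epsilon$. Since $r$ does not blow up, $r\to1$ or $r\to-1$. The second case is impossible, because $u'\ge-2uy$ would make $u$ unbounded.

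\emph{Uniqueness and monotonicity.} Take pole-free solutions with data $(t,c)$ and $(\tilde t,\tilde c)$, and suppose that $\tilde t\ge t$, $\tilde c\ge c$ and $\tilde y(\tilde t)\le y(t)$. The differences $\alpha(\xi)=\tilde u(\tilde t+\xi)-u(t+\xi)$ and $\delta(\xi)=y(t+\xi)-\tilde y(\tilde t+\xi)$ satisfy
\[
\alpha'=-2\tilde y\alpha+2u\delta,\qquad \delta'=(y+\tilde y)\delta+2\alpha+\tilde t-t .
\]
The initial values, the off-diagonal coefficients and the forcing are nonnegative, so $\alpha,\delta\ge0$. Unless all three assumed inequalities are equalities, $\delta$ becomes positive. Then $\delta'\ge(y+\tilde y)\delta$ forces at least exponential growth, whereas $\delta=O(\sqrt\xi)$.

It follows that $U_+$ and $U_-$ are the open half-lines above and below $F_z(t,c)$. The same sets $\Omega_\pm$ serve for all nearby $(t,c)$, and meeting them is an open condition on $(t,c,y(t))$. Hence $F_z$ is continuous.
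\end{proof}

\begin{lemma}\label{lemFpos}
If $z>0$, $c\ge0$ and $t\ge-(z+1)(z+2)^{-1/3}$, then $F_z(t,c)>0$.
\end{lemma}
\begin{proof}
We may take $c=0$. By Lemma \ref{lemchain}, the pole-free solution generates a solution of \eqref{sys} with $\nu=z$, $a_0=0$, $b_0=F_z(t,0)$ and $a_n>0$ for $n\ge1$. By Lemma \ref{lemtwo}, $F_z(t,0)\ne0$ in the stated range. For $t\ge0$ it is positive, since $y_0^2=x+u_0+u_1>0$ on $[t,\infty)$ and $y_0\sim\sqrt x$. Continuity gives the result.
\end{proof}

\begin{lemma}\label{lemfinite}
If $\N$ is finite, then $y_0\sim\sqrt x$, and $y_n$ has no pole in $[t,\infty)$ for all large $n$.
\end{lemma}
\begin{proof}
Take $p$ large. The pole-free solution of \eqref{ham} with $z=z_p$ and $u(t)=a_p$ generates a solution $(\tilde a_n,\tilde b_n)_{n\ge p}$ of \eqref{sys}. By Lemmas \ref{lemchain} and \ref{lemFpos} it has $\tilde a_n>0$ and $\tilde b_n=F_{z_n}(t,\tilde a_n)>0$. By Lemma \ref{lemsep}(ii) it coincides with the given solution. So $y_p$ is pole-free and $y_p\sim\sqrt x$, and Lemma \ref{lemchain} applies.
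\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}{\rm(i)}]
Summing the identity in Lemma \ref{lemcount} gives $\#\N\le N_0^++N_1^+<\infty$. By Lemma \ref{lemfinite}, $N_n^+=0$ for large $n$. Summing separately over odd and even $n$ now shows that $\N$ has $N_0^+$ odd elements and $N_1^+=N_0^-$ even elements.
\end{proof}

\section{Density of the negative terms}\label{sec4}
By Lemma \ref{lemfinite}, Theorem \ref{thmmain}(ii) will follow if we show that $\N$ has density $\frac13$ whenever it is infinite. Throughout this section $\N$ is infinite, $m$ denotes a large element of $\N$, and $m'$ denotes the next element.

For large $n$ the solution locally follows an elliptic function whose modulus drifts slowly. This idea is familiar from the asymptotic analysis of \dPI\ \cite{Joshi1,Ver} and of \PII\ with a large parameter \cite{Joshi2}. We shall prove that the drift always leads to an elliptic curve on which the recurrence has period three. The delicate point is that it cannot stall at the degenerate curve to which the positive solutions belong.

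We use the scaled variables
\[
A_n=\frac{a_n}{z_n^{2/3}},\quad B_n=\frac{b_n}{z_n^{1/3}},\quad S_n=\frac{\sigma_n}{z_n^{4/3}},\quad
Y_n=1-2A_nB_n=\frac{2a_nb_{n-1}}{z_n}-1 .
\]
With $\tau_n=tz_n^{-2/3}$, equations \eqref{sysa} and \eqref{sig} give
\begin{gather}
Y_n^2=4A_n^3+4\tau_nA_n^2+4S_nA_n+1,\label{curve}\\
B_n(1+Y_n)=-2(S_n+A_n^2+\tau_nA_n).\label{Balt}
\end{gather}

\begin{lemma}\label{lembdd}
The sequence $(A_m,Y_m,S_m)$, $m\in\N$, is bounded.
\end{lemma}
\begin{proof}
Since $A_m<0$, equation \eqref{curve} shows that it suffices to bound $S_m$.

\emph{Lower bound.} For either choice of sign,
\[
\sigma_n\ge a_na_{n\pm1}-z_n\sqrt{a_n+a_{n\pm1}+t}.
\]
If $A_n$ and $A_{n\pm1}$ are both at most $1$, then both are at least $-1-o(1)$ by \eqref{sysa}, and $S_n\ge-1-\sqrt2-o(1)$. If both exceed $1$, then their sum is at most twice their product, and $S_n\ge-\frac12-o(1)$. So there is $n_1$ such that, whenever $n\ge n_1$ and $S_n\le-3$, exactly one of $A_n$ and $A_{n\pm1}$ exceeds $1$.

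Now let $n\ge n_1+2$, $S_n\le-3$ and $A_n\le1$. Then $A_{n-1}>1$, so $\sigma_{n-2}<\sigma_n+z_n^{1/3}$ by \eqref{sigid}. Since $z_n^{4/3}-z_{n-2}^{4/3}\ge2z_n^{1/3}$, this gives $S_{n-2}\le S_n$, and then $A_{n-2}\le1$. Descending from $m$ in steps of two, we obtain $S_m\ge\min(-3,S_{n_1},S_{n_1+1})$.

\emph{Upper bound.} Put $w_n=\max(\sigma_n/z_n,0)$. By \eqref{sigid}, $w_{n+1}\le w_n$ if $a_na_{n+1}>0$, and $w_{n+1}\le w_{n-1}$ if $a_n>0$. These rules give $w_{m'}\le w_m$ unless $m'=m+3$. (For $m'\ge m+4$, use the second rule at both ends and the first in between.)

If $m'=m+3$, then $b_m^2<a_{m+1}+t$ and $b_{m+2}^2<a_{m+2}+t$. Also $\sigma_{m+3}<\sigma_{m+1}<z_{m+1}|b_m|$ and $\sigma_{m+3}<z_{m+3}|b_{m+2}|$. Therefore
\[
\sigma_{m+3}<z_{m+3}\sqrt{\min(a_{m+1},a_{m+2})+t}.
\]
The minimum is $O(m^{2/3})$. Indeed, if $a_{m+1}\ge m^{2/3}$, then \eqref{diff} gives
\[
a_{m+2}<\frac{z_{m+1}}{a_{m+1}}\Big(\frac{z_{m+1}}{a_{m+1}}+2\sqrt{a_{m+1}+t}\Big)=O(m^{2/3}).
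\]
In all cases $S_{m'}\le\max(S_m,C)$ for a constant $C\ge0$.
\end{proof}

For $s\in\R$, let $\wp$ and $\zeta$ be the Weierstrass functions with
\[
(\wp')^2=4\wp^3+4s\wp+1,\qquad \zeta'=-\wp .
\]
The cubic has a multiple root only for $s=-\frac34$, and then we use the limiting forms
\begin{equation}\label{degen}
\wp(\xi)=\frac12+\frac{\kappa^2}{\sinh^2\kappa\xi},\qquad \zeta(\xi)=-\frac\xi2+\kappa\coth\kappa\xi,\qquad\kappa=\sqrt{3/2}.
\end{equation}
We write $\equiv$ for congruence modulo periods. The cubic always has exactly one negative root, which is simple. It equals $\wp(\omega)$ for a half-period $\omega$. On the line $\omega+\R$ the function $\wp$ is real. The real points $(\wp,\wp')$ with $\wp\le0$ correspond to a segment
\begin{equation}\label{arc}
\xi=\omega+v,\qquad -\ell\le v\le\ell .
\end{equation}
Its endpoint $P=\omega+\ell$ has $\wp(P)=0$ and $\wp'(P)=1$. The other endpoint is congruent to $-P$, and $2P\equiv2\ell$. By \eqref{curve}, every limit point of the sequence in Lemma \ref{lembdd} has the form $(\wp(\xi),\wp'(\xi),s)$ with $\xi$ as in \eqref{arc}.

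The addition formulas \cite[\S23.10]{NIST} give
\begin{gather}
B(\xi):=\frac{1-\wp'(\xi)}{2\wp(\xi)}=\zeta(\xi)+\zeta(P)-\zeta(\xi+P),\label{add1}\\
\wp(\xi+P)=B(\xi)^2-\wp(\xi),\qquad \wp'(\xi+P)=2\wp(\xi+P)B(\xi)-1.\label{add2}
\end{gather}

\begin{lemma}\label{lemlimit}
Let $n\to\infty$ along a sequence on which $(A_n,Y_n,S_n)$ has the finite limit $(\wp(\xi),\wp'(\xi),s)$. Fix an integer $j$ and put $\xi_j=\xi+jP$.
\begin{enumerate}
\item[\rm(i)] If $\xi_j\not\equiv0$, then $(A_{n+j},Y_{n+j},S_{n+j})\to(\wp(\xi_j),\wp'(\xi_j),s)$ and
\begin{equation}\label{incr}
z_n^{-1/3}(\sigma_{n+j}-\sigma_n)\to\zeta(\xi_j)-\zeta(\xi)-j\zeta(P).
\end{equation}
\item[\rm(ii)] If $\xi_j\equiv0$, then $A_{n+j}\to+\infty$, and eventually $a_{n+j-1}a_{n+j+1}<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\xi\not\equiv-P$, then $A_n$ or $1+Y_n$ has a nonzero limit. So $B_n\to B(\xi)$, by the definition of $Y_n$ or by \eqref{Balt}. Comparing \eqref{sys} and \eqref{sigid} with \eqref{add1} and \eqref{add2} proves the case $j=1$.

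If $\xi\equiv-P$, then $A_n\to0$ and $A_nB_n\to1$. Hence $A_{n+1}\sim B_n^2\to+\infty$, and
\[
\sigma_n-\sigma_{n+2}=b_n+b_{n+1}=z_{n+1}/a_{n+1}=o(z_n^{1/3}).
\]
This is \eqref{incr} for $j=2$, whose right-hand side vanishes. From $a_{n+1}a_{n+2}=\sigma_{n+2}+z_{n+2}b_{n+1}$ we get $A_{n+2}\sim-1/B_n\sim-A_n$ and $Y_{n+2}\to1$. This proves the cases $j=1$ and $j=2$.

Induction gives all $j>0$. For $j<0$ the argument is the same, with $b_{n-1}$ and $-Y_n$ in place of $b_n$ and $Y_n$.
\end{proof}

For $s\ne-\frac34$, let $T$ be the least positive period of $\wp$, so that $2\ell<T$, and put $\eta=\zeta(\xi+T)-\zeta(\xi)$. Define
\[
Z(\xi)=\re\big(\zeta(\xi)-\eta\xi/T\big),\qquad \Gamma(s)=Z(P)+\tfrac43s .
\]
By Legendre's relation $Z$ is doubly periodic. Hence $Z(\xi)=g(\wp(\xi),\wp'(\xi),s)$ at the real points of the curve, where $g$ is continuous. We extend $g$ continuously to $\R^2\times(\R\setminus\{-\frac34\})$. The continuous function $-\Gamma$ will turn out to be the mean drift of $S_n$.

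\begin{lemma}\label{lemgamma}
For $s\notin\{0,-\frac34\}$, the numbers $\Gamma(s)$ and $s$ have the same strict sign. For $s=0$ we have $3P\equiv0$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a horizontal segment of length $T$ that avoids the zeros and poles of $\wp$ and $\wp'$. By \eqref{add1} and the quasi-periodicity of the Weierstrass sigma function, $\int_\gamma B=T\zeta(P)-\eta P$ modulo $2\pi\mathrm i$. Also $\int_\gamma\wp'/\wp$ is imaginary, and $\int_\gamma\wp^2=-sT/3$ because $\wp''=6\wp^2+2s$. Consequently
\[
T\,\Gamma(s)=\re\int_\gamma\Big(2\wp^2+2s+\frac1{2\wp}\Big)\dd\xi=\re\oint\frac{Y}{2A}\dd A,
\]
where $Y^2=4A^3+4sA+1$. The derivative of the last expression with respect to $s$ is $\oint\dd A/Y=T>0$. So $T\Gamma$ is strictly increasing on $(-\frac34,\infty)$.

From \eqref{add1} and \eqref{add2} we have $B(\xi)+B(\xi-P)=1/\wp(\xi)$ and $\wp(\xi)\wp(\xi+P)=s+B(\xi)$. For $s=0$ it follows that
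\[
B(\xi-P)+B(\xi)+B(\xi+P)=\frac{\wp(\xi)+\wp(\xi+P)}{\wp(\xi)\wp(\xi+P)}-B(\xi)=0 .
\]
The left-hand side is $\zeta(\xi-P)-\zeta(\xi+2P)+3\zeta(P)$. Hence $3P\equiv0$ and $Z(P)=0$. Thus $\Gamma(0)=0$, which settles the range $s>-\frac34$.

For $s<-\frac34$ the cubic has roots $r_3<0<r_2<r_1$, with $r_2^2<-s/3$ and $r_3<-r_2$. Move $\gamma$ to the line $\omega+\R$. The residues at $A=0$ are real, so the indentations there do not affect the real part. With $Y\ge0$ we get
\[
T\,\Gamma(s)=\int_{r_3}^{-r_2}\frac{Y(A)}A\dd A+\int_0^{r_2}\frac{Y(A)-Y(-A)}A\dd A .
\]
Both terms are negative, the second because $Y(A)^2-Y(-A)^2=8A(A^2+s)$.
\end{proof}

\begin{lemma}\label{lemconv}
As $m\to\infty$ in $\N$, either $S_m\to0$, or $S_m\to-\frac34$ and $m'-m\to\infty$.
\end{lemma}
\begin{proof}
Consider a subsequence of $\N$ on which $(A_m,Y_m,S_m)$ converges, with limit given by $s$ and $\xi=\omega+v$.

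Suppose first that $s\ne-\frac34$. There is $k\ge1$ with $T-\ell\le v+2k\ell<T+\ell$. Then $\wp(\xi_{2k})<0$ or $\xi_{2k}\equiv-P$. By Lemma \ref{lemlimit}, one of $m+2k$ and $m+2k+2$ lies in $\N$. So $m'-m$ is bounded, and likewise the distance from $m$ to the preceding element of $\N$ is bounded. Pass to a subsequence on which $j=m'-m$ is constant. Since $a_{m'}<0$, we have $\xi_j\not\equiv0$. The limit in \eqref{incr} is real, so it equals $Z(\xi_j)-Z(\xi)-jZ(P)$. Hence
\begin{equation}\label{drift0}
z_m(S_{m'}-S_m)\to Z(\xi_j)-Z(\xi)-j\,\Gamma(s).
\end{equation}

Suppose next that $s=-\frac34$. Now $\kappa\omega=\pi\mathrm i/2$ and $\wp(\omega+v)=\frac12-\frac32\cosh^{-2}\kappa v$, while $\wp>\frac12$ on the real line. Thus $\wp(\xi_j)\in(0,+\infty]$ for every $j\ge1$, except when $\xi\equiv-P$ and $j=2$. In that case $a_{m+2}>0$ by Lemma \ref{lemlimit}(ii). Therefore $m'-m\to\infty$. The first case, applied at $m'$, now shows that $S_{m'}\to-\frac34$.

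In both cases $S_{m'}-S_m\to0$. By Lemma \ref{lembdd} this holds along all of $\N$.

Let $J$ be a compact interval of positive length that contains neither $0$ nor $-\frac34$. Put $\widehat S_m=S_m-g(A_m,Y_m,S_m)/z_m$. By \eqref{drift0} and compactness, as $m\to\infty$ with $S_m\in J$,
\[
\widehat S_m=S_m+O(1/m),\qquad \widehat S_{m'}-\widehat S_m=-\frac{m'-m}{z_m}\big(\Gamma(S_m)+o(1)\big).
\]
On $J$ the function $\Gamma$ has one sign and is bounded away from zero. So $\widehat S_m$ moves in a fixed direction during every late visit to $J$, and $S_m$ cannot traverse $J$ infinitely often in both directions. Since $S_m$ is bounded and its steps tend to zero, it converges. It cannot remain in $J$ either, because $\sum(m'-m)/z_m$ diverges. The limit is therefore $0$ or $-\frac34$.
\end{proof}

\begin{lemma}\label{lemescape}
The limit in Lemma \ref{lemconv} is $0$.
\end{lemma}
\begin{proof}
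Suppose that $S_m\to-\frac34$, so that $L=m'-m\to\infty$. Lemmas \ref{lemshoot} and \ref{lemchain} provide a solution $(a_n^*,b_n^*)$, defined for large $n$, with $a_n^*>0$. Let $\theta$ and $e_n$ be as in Lemma \ref{lemsep}, and put
\[
D_n=\sigma_n-\sigma_n^*,\qquad d_n=D_n/z_n^{4/3}.
\]
Then $D_{n+1}-D_n=-e_n$, and $d_m\to0$ by Lemma \ref{lemev}. We obtain a contradiction by showing that $d_m$ is eventually positive and increasing.

In \eqref{degen} we have $\cosh^2\kappa\ell=3$, so $\kappa\tanh\kappa\ell=1$ and $\zeta(P)=1-P/2$. Since $b_n^*\sim z_n^{1/3}$, formula \eqref{incr} becomes
\[
z_m^{-1/3}(D_{m+j}-D_m)\to\kappa\coth\kappa\xi_j-\kappa\tanh\kappa v,\qquad |j|\ge2,
\]
along any convergent subsequence. Here $|\kappa\tanh\kappa v|\le1$. Also $\kappa\coth\kappa\xi_j\to\pm\kappa$ as $j\to\pm\infty$, uniformly for $|v|\le\ell$, and $\kappa-1>\frac15$. Put $\epsilon=(1-\theta)/10$. We can thus fix $j\ge3$ such that, for all large $m\in\N$, the indices $p=m+j$ and $q=m'-j$ satisfy
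\begin{align*}
D_p-D_m&\ge\tfrac15z_m^{1/3}, & |e_p|&\le\epsilon z_m^{1/3},\\
D_{m'}-D_q&\ge\tfrac15z_{m'}^{1/3}, & |e_q|&\le\epsilon z_{m'}^{1/3}.
\end{align*}
We have $\sigma_p<0$, and $a_n>0$ for $p\le n\le q+2$. So \eqref{prop} gives $b_n>0$ for $p\le n\le q+1$, and Lemma \ref{lemsep}(i) yields
\begin{equation}\label{ebound}
|e_n|\le\epsilon\big(\theta^{n-p}z_m^{1/3}+\theta^{q-n}z_{m'}^{1/3}\big),\qquad p\le n\le q .
\end{equation}
Summing \eqref{ebound}, we conclude that
\begin{equation}\label{gain}
D_{m'}-D_m\ge\tfrac1{10}\big(z_m^{1/3}+z_{m'}^{1/3}\big).
\end{equation}
In particular $D_m\to+\infty$, so $d_m>0$ for large $m$.

Now take $n=\lfloor(p+q)/2\rfloor$. By \eqref{sig}, \eqref{abound} and \eqref{adiff},
\[
|D_n|\le Cz_n\big(|e_{n-1}|+|e_n|+|e_{n+1}|\big)=O\big(z_{m'}^{4/3}\theta^{L/2}\big).
\]
Summing \eqref{ebound} from $p$ to $n$ and using the bound for $D_p-D_m$ gives $D_m\le D_n+O(z_{m'}^{1/3}\theta^{L/2})$. Since $z_{m'}\le(1+L)z_m$, it follows that $d_m=O(L^{4/3}\theta^{L/2})$, and so $Ld_m\to0$. Finally, by \eqref{gain},
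\begin{align*}
z_{m'}^{4/3}(d_{m'}-d_m)&=D_{m'}-D_m-d_m\big(z_{m'}^{4/3}-z_m^{4/3}\big)\\
&\ge z_{m'}^{1/3}\big(\tfrac1{10}-\tfrac43Ld_m\big)>0
\end{align*}
for large $m$. This contradicts $d_m\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}{\rm(ii)}]
We claim that
\begin{equation}\label{gap}
m'-m=3+Y_{m'}-Y_m+o(1).
\end{equation}
It suffices to check this along subsequences on which $(A_m,Y_m,S_m)$ converges, and then $s=0$ by Lemma \ref{lemescape}. The cubic has only one real root, so $\omega\equiv T/2$, and $3P\equiv0$ gives $\ell=T/6$. The segment \eqref{arc} and its translates by $P$ and $2P$ therefore tile $\R/T\mathbb Z$. Lemma \ref{lemlimit} leaves the following possibilities.
\begin{itemize}
\item If $|v|<\ell$, then $m'=m+3$ and $Y_{m'}-Y_m\to0$.
\item If $\xi\equiv P$, then $Y_m\to1$, $a_{m+2}>0$ and $a_{m+1}a_{m+3}<0$. Either $m'=m+1$ and $Y_{m'}=-1+o(1)$, or $m'=m+3$ and $Y_{m'}=1+o(1)$.
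\item If $\xi\equiv-P$, then $Y_m\to-1$, the terms $a_{m+1}$, $a_{m+2}$, $a_{m+4}$ are positive, and $a_{m+3}a_{m+5}<0$. Either $m'=m+3$ and $Y_{m'}=-1+o(1)$, or $m'=m+5$ and $Y_{m'}=1+o(1)$.
\end{itemize}
Each case gives \eqref{gap}. Since $Y_m$ is bounded, summing \eqref{gap} shows that the $k$th element of $\N$ is $3k+o(k)$.
\end{proof}

\section{Classification of the positive solutions}\label{sec5}
Here we prove Theorem \ref{thmpos}. Let $\nu>-1$, and call a solution \textit{admissible} if $a_n>0$ for all $n\ge1$. By Theorem \ref{thmmain}, this holds exactly when $y_0\sim\sqrt x$ and $y_0$ has no pole in $[t,\infty)$. Part (ii) therefore follows from Lemma \ref{lemshoot} with $z=\nu$, together with Lemma \ref{lemchain}.

The same two lemmas show that an admissible solution has $b_n=F_{z_n}(t,a_n)$ for all $n\ge1$. Conversely, each $a_1>0$ with $b_1=F_{z_1}(t,a_1)$ determines an admissible solution. Along this family
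\[
b_0=z_1/a_1-F_{z_1}(t,a_1)
\]
is a continuous and strictly decreasing function of $a_1$. It tends to $+\infty$ as $a_1\to0$. It tends to $-\infty$ as $a_1\to\infty$, because $b_1$ increases with $a_1$ and $b_1^2>a_1+t$. This proves (i), and shows that $a_1$ and $b_1$ are continuous decreasing functions of $b_0$.

A solution with all $b_n>0$ is admissible. By Lemma \ref{lemtwo}, an admissible solution has all $b_n>0$ as soon as $b_0>0$ and $b_1>0$. At $b_0=0$ we have $b_1=z_1/a_1>0$. So the solutions in (iii) correspond to an interval $0<b_0<\beta$, with $0<\beta\le\infty$. On this interval $a_0=b_0^2-t-a_1$ increases strictly and continuously, and fills an open interval $(c_-,c_+)$. If $\beta=\infty$, then $c_+=\infty$. Otherwise $b_1=0$ at $b_0=\beta$, and \eqref{diff} gives $c_+=a_2+\beta^2>0$.

It remains to decide when $c_-<0$. For the admissible solution with $b_0=0$,
\begin{equation}\label{cminus}
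a_1=-t-c_-,\quad b_1=\frac{z_1}{a_1},\quad a_2=c_-+b_1^2,\quad F_{z_2}(t,a_2)-\frac{z_2}{a_2}+b_1=0 .
\end{equation}
The first relation gives $c_-<0$ when $t\ge0$. For $t<0$ put
\[
G(t)=F_{z_2}\Big(t,\frac{z_1^2}{t^2}\Big)-\frac{z_2t^2}{z_1^2}+\frac{z_1}{|t|}.
\]
By Lemma \ref{lemshoot}, $G$ increases strictly and continuously from $-\infty$ to $+\infty$ on $(-\infty,0)$. Let $t_\nu$ be its zero. If $c_-<0$, then \eqref{cminus} gives $0<b_1<z_1/|t|$ and $0<a_2<z_1^2/t^2$, and hence $G(t)>0$. In the same way $c_->0$ gives $G(t)<0$, and $c_-=0$ gives $G(t)=0$. Thus $c_-<0$ exactly when $t>t_\nu$. At $t=t_\nu$ there is an admissible solution with $a_0=b_0=0$, so Lemma \ref{lemtwo} gives the stated bound for $t_\nu$. This completes the proof of Theorem \ref{thmpos}.

\section{The Airy solution}\label{sec6}
\begin{proof}[Proof of Theorem \ref{thmAiry}]
For $\nu=0$ and $a_0=0$, the function $u_0$ vanishes identically and $y_0'=y_0^2-x$. So $y_0=-\phi'/\phi$ with $\phi=C_1\Ai+C_2\Bi$. The asymptotics of the Airy functions \cite[\S9.7]{NIST} give $y_0\sim\sqrt x$ if $C_2=0$, and $y_0\sim-\sqrt x$ otherwise. The poles of $y_0$ are the zeros of $\phi$, and all have residue $-1$. Part (i) is now a special case of Theorem \ref{thmmain}.

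If $a_n>0$ for all $n\ge1$, then (i) shows that \eqref{airy} holds and that $\Ai$ has no zero in $[t,\infty)$, that is, $t>\iota$. Conversely, for $t>\iota$ Lemma \ref{lemchain} shows that \eqref{airy} generates such a solution. In this range $b_0>0$ exactly when $t>\iota'$. In that case $\sigma_0=0$ and $\sigma_1=-b_0<0$, so \eqref{prop} gives $b_n>0$ for all $n$.
\end{proof}

\begin{remark}
For $\nu=0$ the threshold $t_\nu$ in Theorem \ref{thmpos} is therefore $\iota'$. The other threshold $\iota$ is special to $\nu=a_0=0$. By Theorem \ref{thmpos}(ii), it disappears as soon as $\nu$ or $a_0$ is made positive.
\end{remark}

\begin{remark}
For $\nu=0$ and $a_0=c>0$, a nonlinear analogue of $\Ai$ takes its place in \eqref{airy}. By \eqref{veq}, the unique solution with all $a_n>0$ starts from $b_0=-v'(t)/v(t)$, where $v$ is the positive solution on $[t,\infty)$ of
\[
v''=xv+2v^3,\qquad v(t)=\sqrt c,\qquad v(+\infty)=0 .
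\]
These are the solutions $v\sim k\Ai(x)$ studied by Hastings and McLeod \cite{HM}.
\end{remark}

\end{document}
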